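\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Random local complex dynamics: the semi-neutral case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider compositions $f_n\circ\cdots\circ f_1$ of i.i.d.\ holomorphic germs fixing the origin of $\C^m$. Guerini and Peters determined when these are almost surely normal for attracting, repelling and neutral measures with compact support, and left the semi-neutral case open. We give a criterion that covers every Lyapunov spectrum and requires only a logarithmic moment. For invertible germs, almost sure normality is equivalent to normality of the whole semigroup on a common invariant analytic set, along which the germs project to unitary maps. This set may have to be singular. We also obtain a criterion for non-invertible germs, and stable manifolds in every dimension.
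\end{abstract}

\section{Introduction}

For the iterates of a single germ, stability is described by a familiar principle:

\medskip

\emph{Suppose that exactly $k$ eigenvalues of $df(0)$ have modulus at least $1$. Then $\{f^n\}$ is normal near the origin precisely when $f$ has a $k$-dimensional invariant submanifold on which it is conjugate to a unitary map.}

\medskip

Guerini and Peters \cite{GP} found the random counterpart of this principle for $k=0$ and $k=m$, when the germs are drawn from a measure with compact support. We prove a version for every $k$. The terminology is explained below.

\begin{theorem}\label{main}
Let $\nu$ be a probability measure on $\mathcal O(\C^m,0)$ with finite logarithmic moment, and suppose that almost every germ is invertible. Let $k$ be the number of nonnegative Lyapunov indices, counted with multiplicity. Then the origin lies in the random Fatou set if and only if there are local coordinates $(t,x)\in\C^k\times\C^{m-k}$ and a germ of analytic set $Y\supset\{x=0\}$ such that
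\begin{enumerate}
\item[a.] every $g\in\supp(\nu)$ maps $Y$ into itself, and $t\circ g=U_g\,t$ on $Y$ for some $U_g\in U(k)$;
\item[b.] the semigroup $S_\nu$ generated by $\supp(\nu)$ is normal on $Y$.
\end{enumerate}
\end{theorem}

For $k=m$ this is simultaneous unitary linearization, and for $k=0$ one may take $Y=\{0\}$. In dimension two the remaining case becomes a dichotomy.

\begin{corollary}\label{dimtwo}
Suppose in addition that $m=2$ and $k=1$. The origin lies in the random Fatou set if and only if $S_\nu$ is normal, or the germs in $\supp(\nu)$ have a common smooth invariant curve on which they are simultaneously conjugate to rotations.
\end{corollary}

For example, give equal probability to the maps
\[
(z,w/2),\qquad (z,w/2+z),\qquad (z,\lambda w+w^2),\qquad |\lambda|=1 .
\]
The linear parts almost surely contract the $w$-direction at an exponential rate. But the first two maps share no curve as in the corollary, so the origin lies in the random Fatou set exactly when $\lambda w+w^2$ is linearizable. If the second map is omitted, the origin lies in the random Fatou set for every $\lambda$.

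\medskip

We now describe the setting. The space $\mathcal O(\C^m,0)$ consists of the holomorphic germs $(\C^m,0)\to(\C^m,0)$. We write $\|f\|_r$ for the supremum of $|f|$ on the ball $\B_r$, with $\|f\|_r=\infty$ if $f$ does not extend to $\B_r$. A family of germs is \emph{normal} if it is contained in $\mathcal K_r=\{\|f\|_r\le1\}$ for some $r>0$. It is \emph{normal on $Y$} if its members agree on the germ $Y$ with members of a normal family. Given a sequence $\omega=(f_n)$ of independent germs with law $\nu$, put $f^n_\omega=f_n\circ\cdots\circ f_1$. The origin lies in the \emph{random Fatou set} if $\{f^n_\omega\}$ is almost surely normal. The measure has \emph{finite logarithmic moment} if
\begin{equation}\label{moment}
\int\log^+\|f\|_R\,d\nu(f)<\infty\qquad\text{for some }R>0 .
\end{equation}
This holds for all measures with compact support in the sense of \cite{GP}. The \emph{Lyapunov indices} $\kappa_1\ge\dots\ge\kappa_m\ge-\infty$ are those of the products $df^n_\omega(0)$. The measure is \emph{neutral} if they all vanish, and \emph{semi-neutral} if $\kappa_1=0>\kappa_m$.

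Random iteration of rational maps was introduced by Forn\ae ss and Sibony \cite{FS}, and Sumi \cite{Su} developed its relation with the dynamics of semigroups. At a common fixed point, the attracting, repelling and neutral cases are settled by \cite[Theorems 1.1 and 3.3]{GP}. For semi-neutral measures that paper shows by example that $S_\nu$ need not be normal and that its elements need not be linearizable. It constructs stable manifolds when $m=2$, and asks whether they exist when $m>2$. We know of no later progress on the semi-neutral case. For linear maps, the appearance of a compact block is familiar from Bougerol's work on tight random products \cite{Bou} and from that of Protasov and Voynov on semigroups with constant spectral radius \cite{PV}.

\medskip

Our second result needs no invertibility, and it answers the question on stable manifolds. Call a germ $\iota:(\C^j,0)\to(\C^m,0)$ a \emph{central disc} of dimension $j$ if the family $S_\nu\circ\iota$ is normal and its closure consists of immersions.

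\begin{theorem}\label{discs}
Let $\nu$ have finite logarithmic moment, and let $k$ be the number of its nonnegative Lyapunov indices. The origin lies in the random Fatou set if and only if there is a central disc $\iota$ of dimension $k$.

In that case there is almost surely a holomorphic submersion $\pi_\omega$ from a neighborhood $W_\omega$ of the origin to $\C^k$ such that
\[
f^n_\omega-f^n_\omega\circ\iota\circ\pi_\omega\to0
\]
uniformly and exponentially fast on $W_\omega$. Two points of $W_\omega$ have asymptotic orbits if and only if they lie in the same fiber of $\pi_\omega$. In particular the stable sets are locally complex manifolds of dimension $m-k$, and all limit germs have rank $k$.
\end{theorem}

The main difficulty lies in passing from Theorem \ref{discs} to Theorem \ref{main}. We take for $Y$ the analytic closure of the images of a central disc, and must turn bounds along these discs into bounds on a neighborhood of the origin in $Y$. Convergence theorems of this kind are known for non-pluripolar families of lines \cite{LM} and for $C^1$ pencils of discs \cite{JKS}. Our discs are curved, they may form a Cantor family, and $Y$ may be singular. Instead we use the self-similarity of the family to show that its polynomial hull is a neighborhood of the origin in $Y$.

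Several ingredients are adapted from elsewhere. Lemma \ref{weights} is a normal form of the type studied by Guysinsky and Katok \cite{GK}. The parametrization of $Y$ is modeled on N\'eron's smoothening process \cite{BLR}. Lemma \ref{schwarz} is a variant of the Schwarz lemmas of Bombieri and Waldschmidt \cite{Bom,W}. The repeated reduction of a doubling index is a familiar device in propagation of smallness, see \cite{LoM}.

Section \ref{sec:matrices} contains two lemmas on matrices. We prove Theorem \ref{discs} in section \ref{sec:germs} and Theorem \ref{main} in section \ref{sec:proof}. Section \ref{sec:discussion} shows that $Y$ cannot always be chosen smooth, and that neither hypothesis of Theorem \ref{main} can be dropped. The appendix contains the estimate on plurisubharmonic functions that we need.

\section{Products of random matrices}\label{sec:matrices}

Let $(\Omega,\mu)$ be the space of i.i.d.\ sequences, $T$ the shift, and $A^n_\omega$ the product of the first $n$ terms of a sequence of matrices with $\E\log^+\|A^1_\omega\|<\infty$. We use the multiplicative ergodic theorem in the following form, see \cite{Ru}. If $k$ indices are nonnegative, then almost surely the vectors that are contracted exponentially form a subspace of dimension $m-k$. Moreover $n^{-1}\log\|\wedge^jA^n_\omega\|$ converges almost surely to $\kappa_1+\dots+\kappa_j$, and so does its expectation.

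The first lemma is close to \cite[Proposition 2.10]{GP}.

\begin{lemma}\label{negative}
Suppose that $\sup_n\|A^n_\omega\|<\infty$ almost surely, and that for every $\varepsilon>0$ there is $q\ge1$ with $\mu(\|A^q_\omega\|<\varepsilon)>0$. Then $\kappa_1<0$.
\end{lemma}

\begin{proof}
Choose $C$ such that $\Omega_C=\{\sup_{n\ge0}\|A^n_\omega\|\le C\}$ has positive measure, and take $q$ for $\varepsilon=1/(2C)$. By independence, $\Omega'=\{\|A^q_\omega\|<\varepsilon\}\cap T^{-q}\Omega_C$ has positive measure. On $\Omega'$ we have $\|A^n_\omega\|\le1/2$ for all $n\ge q$. By Birkhoff's theorem, almost every $\omega$ visits $\Omega'$ at times $n_1<n_2<\cdots$ with $n_{j+1}-n_j\ge q$ and $n_j=O(j)$. Hence $\|A^{n_j}_\omega\|\le2^{1-j}\|A^{n_1}_\omega\|$.
\end{proof}

\begin{lemma}\label{block}
Let $\Sigma\subset GL(m,\C)$ be a semigroup whose closure contains the projection $P$ onto $\C^k\times\{0\}$ along $\{0\}\times\C^{m-k}$. Suppose that the upper left $k\times k$ block $U_A$ of every $A\in\Sigma$ is unitary. Then $U_{AB}=U_AU_B$ for all $A,B\in\Sigma$. If $0<k<m$, then $\Sigma$ has a proper nonzero invariant subspace.
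\end{lemma}

\begin{proof}
The real Zariski closure $G$ of $\Sigma$ in $GL(m,\C)$ is a group, and $U_A$ is unitary for all $A\in G$. Let $V$ be the span of $G(\C^k\times\{0\})$. Then $N(v)=\sup_{A\in G}|PAv|$ is a finite $G$-invariant seminorm on $V$. If $v\in V$ and $Pv=0$, take $A_j\in\Sigma$ tending to $P$. We get $N(v)=N(A_jv)\to0$. Applied to $v=Bu-PBu$ with $u\in\C^k\times\{0\}$, this gives $PABu=PAPBu$. Finally, either $V\ne\C^m$, or $\ker P=\{N=0\}$ is invariant.
\end{proof}

\section{Compositions of random germs}\label{sec:germs}

Closures and supports are taken with respect to convergence of Taylor coefficients. Composition is continuous in this topology. Each $\mathcal K_r$ is compact, and on it the topology is that of locally uniform convergence in $\B_r$. So for a measure with compact support in the inductive limit topology, our support is the one used in \cite{GP}. All semigroups generated by germs are taken to contain the identity.

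We recall three classical facts about a closed normal semigroup of germs.
\begin{enumerate}
\item[(F1)] The limit points of the powers of an element form a compact semigroup, and therefore include an idempotent.
\item[(F2)] An idempotent $p$ is conjugated to the projection $P=dp(0)$ by $Pp+(\id-P)(\id-p)$ (Cartan). Its image is therefore a germ of submanifold.
\item[(F3)] If all elements are invertible, the semigroup is a compact group by (F1). The Haar average of $dg(0)^{-1}g$ linearizes it (Bochner), so it is conjugate to a subgroup of the unitary group.
\end{enumerate}

Let $\iota$ be a central disc of dimension $j$, and $\mathcal D$ the closure of $S_\nu\circ\iota$. Then $\mathcal D$ is compact and $\overline{S_\nu}\circ\mathcal D\subset\mathcal D$. For $v$ tangent to the disc, $|dg(0)v|$ is comparable to $|v|$, uniformly in $g\in S_\nu$. The tangent space is thus disjoint from the contracted subspace except at $0$. Consequently
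\begin{equation}\label{count}
j\le k,\qquad\text{and if $j=k$ then }\kappa_1=\dots=\kappa_k=0 .
\end{equation}

\subsection{Existence of central discs}

Here we only assume that $\log^+\|df(0)\|$ is integrable.

\begin{proposition}\label{necessity}
If the origin lies in the random Fatou set, then $\overline{S_\nu}$ contains an idempotent of rank $k$ whose image is parametrized by a central disc.
\end{proposition}

\begin{proof}
Choose $r$ such that $\Omega_r=\{\omega: f^n_\omega\in\mathcal K_r\text{ for all }n\}$ has positive measure. By L\'evy's zero--one law there is $\omega\in\Omega_r$, with all terms in $\supp(\nu)$, such that
\[
\mu(\Omega_r\mid f_1,\dots,f_n)\to1 .
\]
Let $p_0$ be a limit point of $(f^n_\omega)$. Take $g\in S_\nu$ of length $q$ and a neighborhood $W$ of $g$. A composition of $q$ random germs lies in $W$ with positive probability. Hence for every large $n$ there is $w\in W$ with $w\circ f^n_\omega\in\mathcal K_r$. Passing to the limit gives $g\circ p_0\in\mathcal K_r$.

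The closure $\mathcal L$ of $S_\nu\circ p_0$ is therefore normal, and $\overline{S_\nu}\circ\mathcal L\subset\mathcal L\subset\overline{S_\nu}$. In particular $\mathcal L$ is a semigroup. Let $j$ be the least rank at the origin of an element of $\mathcal L$. By (F1) it is attained by an idempotent $p$. Let $\iota$ parametrize the image of $p$. The closure of $S_\nu\circ\iota$ lies in $\mathcal L\circ\iota$. For $a\in\mathcal L$ the germ $a\circ p$ has rank at least $j$, so $a\circ\iota$ is an immersion. Thus $\iota$ is central and $j\le k$.

Suppose that $j<k$. Almost sure boundedness gives $\kappa_1=\dots=\kappa_{j+1}=0$. On the other hand $\wedge^{j+1}dp(0)=0$ and $p\in\overline{S_\nu}$. Lemma \ref{negative}, applied to $\wedge^{j+1}df^n_\omega(0)$, gives $\kappa_1+\dots+\kappa_{j+1}<0$, a contradiction.
\end{proof}

It follows that \cite[Theorem 1.1]{GP} holds without any compactness assumption.

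\begin{corollary}\label{neutral}
For an arbitrary neutral measure, the origin lies in the random Fatou set if and only if the germs in $\supp(\nu)$ are simultaneously conjugate to unitary maps.
\end{corollary}

\begin{proof}
A central disc of dimension $m$ is an invertible germ. If there is one, then $\overline{S_\nu}$ is a normal semigroup of invertible germs and (F3) applies. The converse is clear.
\end{proof}

\subsection{Contraction towards central discs}

\begin{proof}[Proof of Theorem \ref{discs}]
By Proposition \ref{necessity} it remains to start from a central disc $\iota$ of dimension $k$. If $k=m$ we take $\pi_\omega=\iota^{-1}$, so let $k<m$.

For $\gamma\in\mathcal D$ put $\chi_\gamma(u,y)=\gamma(u)+y$, where $y$ is orthogonal to the image of $d\gamma(0)$. By compactness there is $r_0\in(0,1)$ such that the maps $\chi_\gamma$ are uniformly bi-Lipschitz embeddings of $\{|u|,|y|<r_0\}$ into $\B_{R/2}$.

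For a block $g=g_q\circ\dots\circ g_1$ of random germs put $\Lambda_g=\prod_i C_1(1+\|g_i\|_R)$. The Lipschitz constant of $g_i$ on $\B_{R/2}$ is $O(\|g_i\|_R)$. We can therefore fix $C_1$, independent of $q$, with the following property. If $|u|<r_0/2$ and $|y|<1/\Lambda_g$, then the successive images of $\chi_\gamma(u,y)$ remain in the charts of the successive images of $\gamma$. On this domain the map
\[
(u',y')=\chi_{g\circ\gamma}^{-1}\circ g\circ\chi_\gamma(u,y)
\]
is holomorphic and bounded, and it fixes the points $(u,0)$. The differential $dg(0)$ distorts $k$-volumes tangent to $\gamma$ by a factor bounded above and below. Hence $\|\partial y'/\partial y(0,0)\|\le C\|\wedge^{k+1}dg(0)\|$. For $r\le r_0/4$, $|u|\le r$ and $|y|\le r/\Lambda_g$, the Cauchy estimates now give
\begin{equation}\label{step}
|u'-u|\le C\Lambda_g|y|,\qquad |y'|\le\alpha_g|y|,\qquad
\alpha_g:=C\big(\|\wedge^{k+1}dg(0)\|+r\Lambda_g\big),
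\end{equation}
where $C$ does not depend on $q,r,g$ or $\gamma$.

By \eqref{count} we have $\kappa_1+\dots+\kappa_{k+1}<0$, and $\E\log\Lambda_g<\infty$ by \eqref{moment}. Choosing first $q$ large and then $r$ small, we get $\E\log\alpha_g<0$. Cut $\omega$ into blocks $g^{(1)},g^{(2)},\dots$ of length $q$. By the law of large numbers,
\[
\beta_n=\alpha_{g^{(1)}}\cdots\alpha_{g^{(n-1)}}\Lambda_{g^{(n)}}
\]
almost surely decays exponentially.

Let $z=\chi_\iota(u_0,y_0)$ with $|u_0|<r/2$ and $(1+C)|y_0|\sum\beta_n<r/2$. By induction \eqref{step} applies to every block. The coordinates $(u_n,y_n)$ of $f^{nq}_\omega(z)$ satisfy $\Lambda_{g^{(n+1)}}|y_n|\le\beta_{n+1}|y_0|$ and $|u_{n+1}-u_n|\le C\beta_{n+1}|y_0|$. The whole orbit stays in $\B_{R/2}$, which proves normality.

The maps $u_n$ converge uniformly to a holomorphic map $\pi_\omega$ with $\pi_\omega\circ\iota=\id$, which is a submersion near the origin. The two estimates above show that $f^n_\omega-f^n_\omega\circ\iota\circ\pi_\omega$ decays exponentially, also at times inside a block. The remaining assertions follow because the maps $f^n_\omega\circ\iota\in\mathcal D$ are uniformly bi-Lipschitz.
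\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

If (a) and (b) hold, then $t\mapsto(t,0)$ is a central disc, and Theorem \ref{discs} applies. From now on we assume that the origin lies in the random Fatou set. For $k=0$ we take $Y=\{0\}$, and for $k=m$ we use Corollary \ref{neutral}. So let $0<k<m$.

Let $S$ be the semigroup generated by the invertible germs $g\in\supp(\nu)$ with $\|g\|_R<\infty$. These germs have full measure, so $S$ is dense in $S_\nu$.

\subsection{The invariant analytic set}

\begin{lemma}\label{coordinates}
There are $f\in S$ and coordinates $(t,x)$ such that:
\begin{enumerate}
\item[1.] a subsequence $f^{n_j}$, with $n_j\to\infty$, converges to $p(t,x)=(t,0)$;
\item[2.] $t\mapsto(t,0)$ is a central disc;
\item[3.] $t\circ g(t,0)=U_gt$ for $g\in S_\nu$, where $g\mapsto U_g\in U(k)$ is a homomorphism;
\item[4.] $f(t,x)=(U_ft,\hat f(t,x))$, where $\hat f(t,0)=0$ and $\partial_x\hat f(0)$ has spectral radius less than $1$.
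\end{enumerate}
\end{lemma}

\begin{proof}
Take the idempotent and the central disc $\iota$ of Proposition \ref{necessity}. Choose $f\in S$ so close to the idempotent that $m-k$ eigenvalues of $df(0)$ have modulus less than $1$. The disc $\iota$ is also central for the Dirac mass at $f$. By \eqref{count} the other $k$ eigenvalues have modulus $1$, and by Theorem \ref{discs} the family $\{f^n\}$ is normal. So there is an idempotent $p=\lim f^{n_j}$, which has rank $k$ and commutes with $f$.

The germ $p\circ\iota\in\mathcal D$ is a central disc parametrizing the image $D$ of $p$. The closure of $\{p\circ g|_D:g\in S_\nu\}$ is thus a normal semigroup of invertible germs of $D$. By (F3) it is unitary in suitable coordinates $t$ on $D$, and by (F2) these extend to coordinates in which $p(t,x)=(t,0)$. The matrix $U_g$ is the upper left block of $dg(0)$. It is multiplicative on $S$ by Lemma \ref{block}, and on $S_\nu$ by continuity. The form of $f$ follows from $f\circ p=p\circ f$.
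\end{proof}

For $g\in S$ let $\gamma_g(t)=g(U_g^{-1}t,0)$. These maps form a normal family of graphs over the $t$-space, and
\begin{equation}\label{action}
g\circ\gamma_{g'}=\gamma_{g\circ g'}\circ U_g .
\end{equation}
Let $\mathcal O=\C\{t,x\}$, with maximal ideal $\mathfrak m$, and let $\mathcal R=\C\{t\}$. Define
\[
I_M=\{h\in\mathcal O: h\circ\gamma_g=O(|t|^M)\text{ for all }g\in S\},\qquad I=\bigcap_MI_M .
\]
The ideal $I$ is radical and closed, and $I_M\supset\mathfrak m^M$. We let $Y$ be the zero set of $I$. It contains $D=\{x=0\}$.

Write $g^*h=h\circ g$. By \eqref{action}, every $g\in S$ satisfies $g^*I_M\subset I_M$ and $g^*I\subset I$, and the components of $t\circ g-U_gt$ belong to $I$. The statements about $I$ pass to $S_\nu$ by continuity, which proves (a). Since $\mathcal O$ is Noetherian and $g\in S$ is invertible, we even have $g^*I_M=I_M$ and $g^*I=I$. The rest of the section is devoted to (b).

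\subsection{Weighted coordinates}

We say that $h\in\mathcal O$ has \emph{weight} $c$ if, for every $N$, its class in $\mathcal O/\mathfrak m^N$ lies in the sum of the generalized eigenspaces of $f^*$ for eigenvalues of modulus $e^{-c}$. Weights add under multiplication, and the elements of $\mathcal R$ have weight $0$.

\begin{lemma}\label{weights}
Without changing $t$ or $D$, we can choose $x$ so that each $x_j$ has a weight $a_j>0$.
\end{lemma}

\begin{proof}
After a linear change, $A=\partial_x\hat f(0)$ has norm less than $1$ and is block diagonal according to the moduli $e^{-a_j}$ of its eigenvalues. Put $f_\varepsilon=\varepsilon^{-1}f(\varepsilon\,\cdot)$ and $f_0(t,x)=(U_ft,Ax)$. Consider the operators $f_\varepsilon^*$ on $H^\infty(\B_1^k\times\B_1^{m-k})$. The first component of $f_\varepsilon$ does not depend on $\varepsilon$, and the second stays in a compact subset of the ball. By the Cauchy estimates in $x$, we have $f_\varepsilon^*\to f_0^*$ in operator norm.

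On functions vanishing to order $N$ along $D$, the norm of $f_0^*$ is at most $\|A\|^N$. On polynomials in $x$ of degree less than $N$, it is the tensor product of an invertible isometry and a matrix. Its nonzero spectrum therefore lies on the circles of radii $e^{-\langle a,\beta\rangle}$, $\beta\in\mathbb N^{m-k}$, which accumulate only at $0$.

Take a thin annulus isolating the circle of radius $e^{-a_j}$. The corresponding Riesz projection $\Pi_\varepsilon$ of $f_\varepsilon^*$ is defined for small $\varepsilon$, and $\Pi_\varepsilon x_j\to\Pi_0x_j=x_j$. On finite jets, $f_\varepsilon^*$ and $f_0^*$ have the same eigenvalues, and the Riesz projection commutes with taking jets. So $\Pi_\varepsilon x_j$ has weight $a_j$ with respect to $f_\varepsilon$. It vanishes on $D$, where the only weight is $0$. For small $\varepsilon$ these functions, scaled back, are the required coordinates.
\end{proof}

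The germs of weight $c$ now form the finite free module $\mathcal O_c=\bigoplus_{\langle a,\beta\rangle=c}\mathcal R\,x^\beta$. An $f^*$-invariant ideal is \emph{graded}: it contains the weighted homogeneous components of its elements. Indeed this holds modulo each $\mathfrak m^N$, and Krull's intersection theorem applies. In particular $I$ and all $I_M$ are graded. Using finitely many homogeneous generators of $I$, we regard $Y$ as an analytic subset of $\B^k_{r_1}\times\C^{m-k}$ for some small $r_1$. It is invariant under the dilations
\[
\delta_\lambda(t,x)=\big(t,(\lambda^{a_j}x_j)_j\big),\qquad\lambda>0 .
\]

\subsection{A parametrization of $Y$}

All the discs $\gamma_g$ meet at the origin, possibly to high order. We look for coordinates on $Y$ that separate them.

Let $\mathbb K$ be the fraction field of $\mathcal R$, and $\mathfrak o\subset\mathbb K$ the ring of quotients of nonnegative order at the origin. This is a discrete valuation ring with uniformizer $t_1$. Its residue field $\Bbbk$ consists of the homogeneous rational functions of degree zero.

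The restrictions $h\mapsto h\circ\gamma_g$ extend to homomorphisms $\mathbb K\otimes_{\mathcal R}(\mathcal O/I)\to\mathbb K$ with no common kernel. Let $\mathcal B$ be the ring of elements all of whose restrictions lie in $\mathfrak o$. These are the $\mathfrak o$-multiples of the quotients $h/t_1^M$ with $h\in I_M$, $M\ge0$. Put
\[
\mathcal G=\mathcal B/t_1\mathcal B .
\]
The restrictions induce homomorphisms $\ev_g:\mathcal G\to\Bbbk$, again with no common kernel. In particular $\mathcal G$ is reduced.

Let $\mathcal B_c=\mathcal B\cap\mathbb K\mathcal O_c$. Finitely many restrictions embed $\mathcal B_c$ in a power of $\mathfrak o$. So it is a free $\mathfrak o$-module, of rank at most that of $\mathcal O_c$. Since each $I_M$ is graded and contains $\mathfrak m^M$, we have
\[
\mathcal G=\bigoplus_c\mathcal G_c,\qquad\mathcal G_c=\mathcal B_c/t_1\mathcal B_c,\qquad\mathcal G_0=\Bbbk .
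\]
The kernel of $\ev_\id$ is the ideal of elements of positive weight, which we call the \emph{vertex}. Each $g\in S$ induces a ring automorphism $g^*$ of $\mathcal G$ preserving the subfield $\Bbbk$. By \eqref{action} it carries $\ker\ev_g$ to the vertex.

\begin{lemma}\label{polynomial}
The algebra $\mathcal G$ is a polynomial ring over $\Bbbk$ in $d\le m-k$ homogeneous elements of positive weight.
\end{lemma}

\begin{proof}
Let $\mathcal G^{(M)}$ be the subalgebra generated by the classes of $h/t_1^M$, $h\in I_M$. It is graded and invariant under every $g^*$. It is finitely generated, because $I_M/I_{M+1}$ is finite dimensional. These subalgebras increase with $M$, and their union is $\mathcal G$.

The orbit of the vertex is Zariski dense in $\operatorname{Spec}\mathcal G^{(M)}$. Hence \emph{every nonempty invariant open subset contains the vertex}. This applies to the regular locus, as the algebra is reduced. Regularity at the vertex means that a minimal set of homogeneous generators is algebraically independent. Thus $\mathcal G^{(M)}$ is a polynomial ring, say in $d_M$ variables. Since $\sum_{c\le c_0}\dim\mathcal G_c=O(c_0^{m-k})$, we have $d_M\le m-k$. The nondecreasing sequence $d_M$ is therefore eventually equal to some $d$.

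For large $M$ the inclusion $\mathcal G^{(M)}\subset\mathcal G^{(M+1)}$ has nonzero Jacobian determinant, since the characteristic is zero. The zero set of this determinant is the support of the module of relative differentials, so it is invariant. It therefore misses the vertex. By the graded Nakayama lemma, $\mathcal G^{(M)}=\mathcal G^{(M+1)}$.
\end{proof}

Fix $M$ with $\mathcal G=\mathcal G^{(M)}$. Choose $\sigma_1,\dots,\sigma_d\in I_M$, homogeneous of weights $b_l>0$, such that the classes of $s_l=\sigma_l/t_1^M$ generate $\mathcal G$ freely. By Nakayama's lemma the monomials $s^\alpha$ of weight $c$ form an $\mathfrak o$-basis of $\mathcal B_c$. As $x_j\in I_1$, we obtain identities in $\mathcal B$ of the form
\[
x_j=Q_j(t,s),\qquad Q_j\in t_1\mathfrak o[s]\ \text{ homogeneous of weight }a_j .
\]
If $d=0$, then $Q=0$ and $Y=D$, so (b) holds. We assume that $d\ge1$, and let $L_0$ be the degree of $Q$ in $s$. Choose a nonzero $\Delta\in t_1\mathcal R$ with $\Delta Q_j\in\mathcal R[s]$ for all $j$.

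For homogeneous $h$, the polynomial $h(t,Q(t,s))$ is the expression of $h$ in the basis $s^\alpha$. It vanishes if $h\in I$, it lies in $t_1^M\mathfrak o[s]$ if $h\in I_M$, and it equals $t_1^Ms_l$ if $h=\sigma_l$. After decreasing $r_1$, it follows that
\begin{equation}\label{param}
(t,s)\mapsto(t,Q(t,s))\ \text{ maps }\ \{|t|<r_1,\ \Delta\ne0\}\times\C^d\ \text{ bijectively onto }\ Y\setminus\{\Delta=0\},
\end{equation}
with inverse given by $s=\sigma/t_1^M$.

Let $\Theta^*\subset\C^k$ be the open set where the lowest homogeneous part of $\Delta$ does not vanish. Substituting $t=\tau\theta$, we define
\[
\Phi_\theta(\tau,s)=\big(\tau\theta,Q(\tau\theta,s)\big).
\]
This map is holomorphic in $(\tau,\theta,s)$ near $\{0\}\times\Theta^*\times\C^d$, and it vanishes at $\tau=0$. For $h\in\mathcal O$,
\begin{equation}\label{degree}
h\circ\Phi_\theta(\tau,s)=\sum_{j\ge0}H_j(\theta,s)\tau^j,\qquad H_j\text{ polynomial in $s$ of degree}\le L_0j .
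\end{equation}
If $h\in I_M$, the terms with $j<M$ vanish. If $h\in I_{M+1}$, so does the term with $j=M$.

Let $g$ belong to the group generated by $S$, and suppose that $\theta,U_g\theta\in\Theta^*$. Since $g^*\sigma_l\in I_M$, the map
\[
\tilde g_\theta(\tau,s)=\frac{\sigma\circ g\circ\Phi_\theta(\tau,s)}{\big(\tau\,(U_g\theta)_1\big)^M}
\]
is holomorphic near $\tau=0$. By (a) and \eqref{param},
\begin{equation}\label{lift}
g\circ\Phi_\theta(\tau,s)=\Phi_{U_g\theta}\big(\tau,\tilde g_\theta(\tau,s)\big).
\end{equation}
These lifts respect compositions and inverses. So $\bar g_\theta=\tilde g_\theta(0,\cdot)$ is a polynomial automorphism of $\C^d$ of degree at most $L_0M$. For $g\in S$ we have $\bar g_\theta(0)=\zeta_g(U_g\theta)$, where
\[
\zeta_g(\theta)=\lim_{\tau\to0}\frac{\sigma\circ\gamma_g(\tau\theta)}{(\tau\theta_1)^M}
\]
is the element $\ev_g(s)$ of $\Bbbk^d$.

\subsection{An estimate along the discs}

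We write $\D(\zeta,a)$ for the closed polydisc in $\C^d$ with center $\zeta$ and radius $a$, and $\D_a=\D(0,a)$. We first select finitely many strong contractions with well distributed images.

\begin{lemma}\label{selection}
After multiplying $\sigma$ by a constant, there are integers $L,\ell\ge1$, a number $\varrho\ge4^{8d+1}$, a compact set $\Theta\subset\Theta^*$ with nonempty interior, and a finite subset of $S$ with the following property. For each $\theta\in\Theta$ there are $F_1,\dots,F_\ell$ in this finite set and points $\zeta_1,\dots,\zeta_\ell\in\D_{1/4}$ such that $\theta^{(i)}=U_{F_i}^{-1}\theta\in\Theta$ and:
\begin{enumerate}
\item[1.] the automorphism $(\overline{F_i})_{\theta^{(i)}}$ maps $\D_\varrho$ into $\D_{1/2}$;
\item[2.] its inverse maps $\D(\zeta_i,\varrho^{-L})$ into $\D_{1/2}$;
\item[3.] every plurisubharmonic function $u\not\equiv-\infty$ on $\C^d$ satisfies
\begin{equation}\label{half}
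\max_i\sup_{\D(\zeta_i,\varrho^{-L})}u\ \ge\ \sup_{\D_1}u-\tfrac12\Big(\sup_{\D_\varrho}u-\sup_{\D_1}u\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The powers of $f$.} The class of $\sigma_l$ lies in the part of weight $b_l$ of the finite dimensional space $I_M/I_{M+1}$. There all eigenvalues of $f^*$ have modulus $e^{-b_l}$. Put $b=\frac12\min b_l$ and $b'=2\max b_l$. As long as $\theta$ and $U_f^q\theta$ stay in a fixed compact subset of $\Theta^*$, the coefficients of $(\overline{f^q})_\theta$ are $O(e^{-bq})$ and those of its inverse are $O(e^{b'q})$. Both maps fix $0$. Set
\[
\varrho=e^{bq/(L_0M+2)},\qquad\text{and fix an integer}\quad L>1+b'(L_0M+2)/b .
\]
For large $q$ we get
\begin{equation}\label{powers}
(\overline{f^q})_\theta(\D_\varrho)\subset\D_{1/\varrho},\qquad(\overline{f^q})_\theta^{-1}(\D_{\varrho^{1-L}})\subset\D_{1/2}.
\end{equation}
Note that $L$ does not depend on the compact set, nor on a rescaling of $\sigma$.

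\emph{The points.} Let $n=2d(L+1)$ and $\ell=\binom{n+d}{d}$. Call an $\ell$-tuple of points of $\C^d$ \emph{general} if no nonzero polynomial of degree at most $n$ vanishes on it. The monomials $s^\alpha$ are linearly independent in $\mathcal G$, and the maps $\ev_g$ have no common kernel. So there are $g_1^0,\dots,g_\ell^0\in S$ for which $\det(\zeta_{g_i^0}^\alpha)_{i,\,|\alpha|\le n}$ is a nonzero rational function. Choose a closed ball $\{|\theta-\theta_0|\le3\eta\}\subset\Theta^*$ on which it has no zeros.

The closure $K$ of $\{U_g:g\in S\}$ is a compact group. Define
\[
\Theta=\{\theta:|\theta-\theta_0|\le3\eta,\ \operatorname{dist}(\theta,K\theta_0)\le\eta\}.
\]
Given $\theta\in\Theta$, choose $w_i\in S$ with $|(U_{g_i^0}U_{w_i})^{-1}\theta-\theta_0|<2\eta$, and put $g_i=g_i^0\circ f^{n_j}\circ w_i$. As $j\to\infty$ we have $U_{g_i}\to U_{g_i^0}U_{w_i}$ and $\gamma_{g_i}\to\gamma_{g_i^0}$, by Lemma \ref{coordinates}. For large $j$, therefore,
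\[
|U_{g_i}^{-1}\theta-\theta_0|<2\eta\ \text{ for all }i,\qquad\text{and the points }\zeta_i=\zeta_{g_i}(\theta)\text{ are general.}
\]
Both conditions are open in $\theta$. We cover $\Theta$ by finitely many compact sets, on each of which one tuple $(g_i)$ satisfies them. The resulting tuples $(\zeta_i)$ form a compact set of general tuples. Rescaling $\sigma$, we may assume that all these points lie in $\D_{1/4}$.

\emph{The maps.} Put $F_i=g_i\circ f^q$, where $q$ is a large term of the sequence $(n_j)$. Then $U_f^q$ is close to the identity, so $\theta^{(i)}\in\Theta$. The automorphism $\bar g_i$ in the direction $U_{g_i}^{-1}\theta$ sends $0$ to $\zeta_i$. It and its inverse have bounded degree and uniformly bounded coefficients. For large $q$ it thus maps $\D_{1/\varrho}$ into $\D_{1/2}$, and its inverse maps $\D(\zeta_i,\varrho^{-L})$ into $\D_{\varrho^{1-L}}$. With \eqref{powers} this gives 1 and 2. Property 3 holds for large $q$ by Lemma \ref{schwarz}.
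\end{proof}

Fix $r_0>0$ so small that all $\gamma_g$ are holomorphic on $\B_{r_0}$, with images in a small ball around the origin. For $h\in\mathcal O$ put
\[
\|h\|_*=\sup_{g\in S}\|h\circ\gamma_g\|_{r_0}.
\]
By \eqref{action}, $\|h\circ g\|_*\le\|h\|_*$ for $g\in S$. The next proposition is the heart of the proof.

\begin{proposition}\label{estimate}
There is a constant $C$ such that, whenever $\|h\|_*\le1$, the coefficients in \eqref{degree} satisfy $|H_J(\theta,s)|\le C^{J+1}$ for all $J\ge0$, $\theta\in\Theta$ and $s\in\D_1$.
\end{proposition}

\begin{proof}
Let $G(\tau,s)=\sum G_j(s)\tau^j$ be a component of one of the following lifts from Lemma \ref{selection}: the lift $(\widetilde{F_i})_{\theta^{(i)}}$ with $s\in\D_\varrho$, or the lift $(\widetilde{F_i^{-1}})_\theta$ with $s\in\D(\zeta_i,\varrho^{-L})$. In both cases $|G_0(s)|\le1/2$. Finitely many germs $F_i$ occur and $\Theta$ is compact. So we can fix $r>0$ such that always
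\begin{equation}\label{threequarters}
\sum_j|G_j(s)|r^j\le3/4,\qquad\text{and}\qquad r|\theta|\le r_0/2\ \text{ on }\Theta .
\end{equation}
This choice depends on neither $h$ nor $J$.

Give $\mathbf A=\C[\tau]/(\tau^{J+1})$ the Banach algebra norm $\|\sum v_j\tau^j\|=\sum_{j\le J}|v_j|r^j$. Modulo $\tau^{J+1}$, the series $h\circ\Phi_\theta$ is a polynomial $H(s)$ with coefficients in $\mathbf A$. We may assume that $H\ne0$. The function $u=\log\|H\|$ is plurisubharmonic on $\C^d$. Define
\[
m(h,\theta)=\sup_{\D_1}u,\qquad\delta(h,\theta)=\sup_{\D_\varrho}u-\sup_{\D_1}u .
\]
By \eqref{degree} and Bernstein's inequality, $\delta(h,\theta)\le L_0J\log\varrho$.

Put $C_0=d\log4$. By the Cauchy estimates, every coefficient of $H$ has norm at most $\sup_{\D_1}\|H\|$. Hence for $v\in\mathbf A^d$,
\begin{equation}\label{substitution}
\max_l\|v_l\|\le3/4\quad\Longrightarrow\quad\log\|H(v)\|\le m(h,\theta)+C_0 .
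\end{equation}

Choose the index $i$ that attains the maximum in \eqref{half}. Put $h'=h\circ F_i$ and $\theta'=\theta^{(i)}$, and denote the corresponding objects by $H',u',m',\delta'$. By \eqref{lift}, $H'$ is obtained from $H$ by substituting the lift of $F_i$, and $H$ is obtained from $H'$ by substituting the lift of $F_i^{-1}$. From \eqref{threequarters} and \eqref{substitution} we get
\[
\sup_{\D_\varrho}u'\le m+C_0,\qquad\sup_{\D(\zeta_i,\varrho^{-L})}u\le m'+C_0 .
\]
Together with \eqref{half} this gives
\[
m\le m'+\delta/2+C_0,\qquad\delta'\le\delta/2+2C_0 .
\]
If $\delta>8C_0$, it follows that $m\le m'+\delta$ and $\delta'\le\frac34\delta$. Moreover $\|h'\|_*\le1$ and $\theta'\in\Theta$, so the step can be repeated. After finitely many steps we reach a pair $(h'',\theta'')$ with
\[
\|h''\|_*\le1,\qquad\delta''\le8C_0,\qquad m\le m''+4\delta .
\]

The last polynomial $H''$ is nearly constant on $\D_1$. Indeed the Schwarz lemma gives, for $s\in\D_1$,
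\[
\|H''(s)-H''(0)\|\le2\varrho^{-1}4^{8d}e^{m''}\le\tfrac12e^{m''}.
\]
But $H''(0)$ is the truncation of $h''\circ\gamma_\id(\tau\theta'')$, whose norm is at most $2$ by the Cauchy estimates. Thus $e^{m''}\le4$. We conclude that $r^J|H_J(\theta,s)|\le e^m\le4\varrho^{4L_0J}$ on $\D_1$.
\end{proof}

\subsection{Normality on $Y$}

Let $E$ be the closure of $\bigcup_{g\in S}\gamma_g(\B_{r_0})$, and $\widehat E$ its polynomial hull. For small $r_0$ the hull lies in $\B_{R/2}$. It is the same in the original coordinates and in the coordinates $(t,x)$, because holomorphic functions on a ball are limits of polynomials.

\begin{proposition}\label{hull}
The hull $\widehat E$ contains a neighborhood of the origin in $Y$.
\end{proposition}

\begin{proof}
Since $Q$ has no constant term in $s$, the map
\[
\Psi(t,\xi)=\big(t,Q(t,\Delta(t)\xi)\big)
\]
is holomorphic on $\B_{r_1}\times\C^d$. Let $h$ be a polynomial with $\sup_E|h|\le1$. The constants below do not depend on $h$.

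By Proposition \ref{estimate} there are $r_2>0$ and $C$ with $|h\circ\Psi(\tau\theta,\xi)|\le C$ for $|\tau|\le r_2$, $\theta\in\Theta$ and $\xi\in\D_1$. The part of $h\circ\Psi$ that is homogeneous of degree $j$ in $t$ is therefore bounded by $Cr_2^{-j}$ on $\Theta\times\D_1$. As $\Theta$ contains a ball, Bernstein's inequality bounds this part by $C(C'|t|)^j$ for all $t\in\C^k$. Hence $|h\circ\Psi|\le2C$ on $\B_{r_3}\times\D_1$ for some $r_3>0$. Applying this to the powers of $h$, we obtain
\[
\Psi(\B_{r_3}\times\D_1)\subset\widehat E .
\]

We claim that there is a compact set $Y_1\subset Y\cap\{|t|<r_3,\ \Delta\ne0\}$ whose hull contains a neighborhood of the origin in $Y$. It suffices to treat one irreducible component $Y'$ of the germ $Y$. By the definition of $I$, the function $\Delta$ is not a zero divisor modulo $I$, so it does not vanish identically on $Y'$. Represent a small piece of $Y'$ as a finite branched cover of a neighborhood of $0$ in some $\C^N$. The image of $\{\Delta=0\}$ is a proper analytic subset. In suitable linear coordinates $(w',w_N)$ it misses the face $\{|w'|\le\varepsilon',\,|w_N|=\varepsilon\}$ of a small polydisc. By the maximum principle on the curves lying over the lines $w'=\mathrm{const}$, the hull of the preimage of this face contains the preimage of the polydisc. This proves the claim.

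By \eqref{param}, $Y_1$ is the image under $\Psi$ of a compact subset of $\B_{r_3}\times\C^d$. Since $\delta_\lambda\Psi(t,\xi)=\Psi(t,(\lambda^{b_l}\xi_l)_l)$, we have $\delta_\lambda Y_1\subset\widehat E$ for small $\lambda$. The map $\delta_\lambda$ is linear and preserves $Y$. So $\widehat E$ contains $\delta_\lambda\widehat{Y_1}$, which contains a neighborhood of the origin in $Y$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Each generator $g$ of $S$ is holomorphic on $\B_R$ and maps $E$ into itself, by \eqref{action}. It therefore maps $\widehat E$ into itself. By Proposition \ref{hull}, all elements of $S$ are holomorphic and uniformly bounded on a fixed neighborhood of the origin in $Y$. By Cartan's Theorem B and the open mapping theorem, their restrictions to $Y$ extend to a bounded family on a smaller ball of $\C^m$. Thus every $g\in S$ agrees on $Y$ with an element of a fixed $\mathcal K_r$. The same is true for $g\in S_\nu$, since $\mathcal K_r$ is compact and $I$ is closed. This proves (b).
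\end{proof}

\begin{proof}[Proof of Corollary \ref{dimtwo}]
In the construction above $d$ is $0$ or $1$. If $d=0$, then $Y=D$ is a smooth curve on which the germs act as the rotations $U_g$. If $d=1$, then $Y$ is the full germ $(\C^2,0)$ by \eqref{param}, and $S_\nu$ is normal. Conversely, a curve as in the statement is a central disc, and normality of $S_\nu$ trivially suffices.
\end{proof}

\section{Discussion of the hypotheses}\label{sec:discussion}

The first example shows that Corollary \ref{dimtwo} has no analogue with smooth invariant sets in dimension three.

\begin{example}
Give equal probability to the three maps
\[
g_b(t,x,y)=\Big(t,\ \frac x2+bt,\ \frac y4+bx+b^2t\Big)\quad(b=0,1),\qquad g_2(t,x,y)=(t+ty-x^2,\ x,\ y).
\]
Here $k=1$. The linear maps $g_0,g_1$ generate a bounded semigroup and preserve the cone $Y=\{ty=x^2\}$, on which $g_2$ is the identity. So (a) and (b) hold, and the origin lies in the random Fatou set.

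Let $Y'$ be any set satisfying (a) and (b), in any coordinates. It contains a central disc. Applying $g_0^n$ and passing to the limit, we see that it contains the $t$-axis. It then contains the images of this axis under $g_1$ and $g_1\circ g_1$, and these three lines span $\C^3$. If $Y'$ were smooth it would be $(\C^3,0)$. This is impossible, because $g_2\ne\id$ is tangent to the identity and its iterates are not normal.
\end{example}

Without invertibility Theorem \ref{main} is false, even when all the germs act by rotations on a common coordinate $t$.

\begin{example}
Choose $\lambda$ on the unit circle, not a root of unity, and increasing integers $q_n\ge2n$ with $|\lambda^{q_n}-1|\le2^{-(n+1)(q_n+1)}$. Define
\[
P_n(t,x)=(2^{n+1}x)^{q_n+1-n}\prod_{j=1}^n(x-2^{-j}t),\qquad
g(t,x,y)=\lambda\Big(t,\ x,\ y+\sum_n(\lambda^{q_n}-1)P_n\Big).
\]
The series converges near the origin, and
\[
g^N(t,x,y)=\lambda^N\Big(t,\ x,\ y+\sum_n(\lambda^{Nq_n}-1)P_n\Big).
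\]
The coefficient of $x^{q_n+1}$ in $P_n$ is at least $2^{nq_n/2}$, so $\{g^N\}$ is not normal. On the other hand $|P_n(t,at)|\le|t|^{q_n+1}$ for every $a$ in $X=\{0\}\cup\{2^{-j}:j\ge1\}$.

Let $\nu$ have as its support the compact set formed by $g$ and the maps $(t,x,y)\mapsto(t,at,bt)$ with $a,b\in X$. Then $k=1$ and the $t$-axis is a central disc, so the origin lies in the random Fatou set. An invariant analytic germ containing a central disc contains all the lines $\{(t,at,bt)\}$ with $a,b\in X$. It is therefore $(\C^3,0)$, where (b) fails.
\end{example}

\begin{remark}
The moment condition cannot be weakened to the integrability of $(\log^+\|f\|_R)^{1-\varepsilon}$. This is shown by the example following Theorem 3.3 in \cite{GP}, where $\lambda z+\lambda^{-3\cdot2^i}z^2$ has probability $2^{-i}$ and $0<\lambda<1$. There $k=0$, so (a) and (b) hold trivially, but the origin is not in the random Fatou set. For measures violating \eqref{moment} we obtain a full criterion only in the neutral case.
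\end{remark}

\begin{remark}
Section 5 of \cite{GP} asks whether a semi-neutral measure of matrices with almost surely bounded products can be strongly irreducible. For invertible matrices it cannot even be irreducible, by Lemmas \ref{coordinates} and \ref{block}; compare \cite{Bou,PV}. For singular matrices it can. Take the maps $(z_1,z_2)\mapsto z_j\,(1,e^{i\beta})$, with $j\in\{1,2\}$ and $\beta\in[0,2\pi)$ independent and uniformly distributed. All products have norm $\sqrt2$ and rank one, and no finite family of lines is mapped into its own union.
\end{remark}

\appendix
\section{Appendix: A Schwarz lemma for plurisubharmonic functions}

We use the H\"ormander--Bombieri theorem \cite[Theorems 4.4.4 and 4.4.5]{H}: if $\varphi\not\equiv-\infty$ is plurisubharmonic on $\C^d$, then there is an entire function $G\not\equiv0$ with
\[
\int_{\C^d}|G|^2e^{-\varphi}(1+|s|^2)^{-3d}<\infty .
\]

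\begin{lemma}\label{schwarz}
Let $L\ge1$ and $n=2d(L+1)$. Let $\mathcal X$ be a compact set of $\ell$-tuples of points of $\D_{1/4}$, none of which is contained in the zero set of a nonzero polynomial of degree at most $n$. Then for all sufficiently large $\varrho$, inequality \eqref{half} holds for every tuple in $\mathcal X$ and every plurisubharmonic $u\not\equiv-\infty$ on $\C^d$.
\end{lemma}

\begin{proof}
Suppose that \eqref{half} fails for functions $u_j$, tuples $(\zeta^j_i)$ and radii $\varrho_j\to\infty$. We may assume that the tuples converge to some $(\zeta_i)\in\mathcal X$. The function $u_j$ is not constant on $\D_{\varrho_j}$, so we can normalize it by $\sup_{\D_1}u_j=0$ and $\sup_{\D_{\varrho_j}}u_j=\log\varrho_j$. Then
\[
u_j<-\tfrac12\log\varrho_j\qquad\text{on each }\D(\zeta_i^j,\varrho_j^{-L}).
\]
The supremum of $u_j$ over concentric polydiscs is a convex function of the logarithm of the radius. It follows that $u_j\le\log^+\|s\|_\infty$ on $\D_{\varrho_j}$, and that
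\[
\sup_{\D(\zeta_i^j,a)}u_j\le\frac{\log(2a)}{2L}\qquad\text{for }\varrho_j^{-L}\le a\le\tfrac12 .
\]
A subsequence converges in $L^1_{loc}$ to a plurisubharmonic function $u\not\equiv-\infty$. It satisfies $u\le\log^+\|s\|_\infty$ everywhere, and $u\le\frac1{2L}\log(2\|s-\zeta_i\|_\infty)$ near each $\zeta_i$.

Apply the H\"ormander--Bombieri theorem to $\varphi=4dLu$. The function $e^{-\varphi}$ is not integrable near $\zeta_i$, so $G(\zeta_i)=0$ for all $i$. Moreover $|G|^2(1+|s|^2)^{-3d-2dL}$ is integrable. By the mean value inequality, $G$ is a polynomial of degree at most $2d+2dL=n$. This contradicts the assumption on $\mathcal X$.
\end{proof}

\end{document}
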